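\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

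\title[Formality of Sasaki--Einstein $7$-manifolds]
{Sasaki--Einstein $7$-manifolds: formality and Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C25, 55P62, 55S30, 32Q20, 14J45}
\keywords{Sasaki--Einstein manifolds, nearly parallel $\G_2$-structures,
formality, Fano threefolds, K-stability}

\begin{document}

\begin{abstract}
For every $k\geq 2$ and $m\geq 0$, we construct infinitely many non-formal,
and also infinitely many formal, simply connected compact Sasaki--Einstein
$7$-manifolds with $b_2=k$ and $b_3=2m$. No other Betti numbers are possible
in the non-formal case. We deduce the complete list of rational homotopy types
of simply connected Sasaki--Einstein $7$-manifolds which are formal or have
$b_2\leq 2$.

We also characterize the formality of an arbitrary compact Sasaki--Einstein
$7$-manifold by a normal form for its basic cubic form, and we find all the
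formal ones in the regular case and in the toric case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A positive $3$-form $\varphi$ on a $7$-manifold is a nearly parallel
$\G_2$-structure when $d\varphi$ is a non-zero constant multiple of
$\star\varphi$. On a simply connected compact manifold other than the round
sphere, the associated metric cone has holonomy $\Sp(2)$, $\SU(4)$ or
$\Spin(7)$ \cite{FKMS}. The metric is Sasaki--Einstein in the first two cases,
and $3$-Sasakian in the first.

Compact K\"ahler manifolds are formal \cite{DGMS}, but Sasaki--Einstein
manifolds need not be. The circle bundle $Q(1,1,1)$ over $(\CP^1)^3$ is
non-formal \cite{BFMT}. So is every simply connected compact $3$-Sasakian
$7$-manifold with $b_2\geq2$ \cite{FIM}, and these exist for all such $b_2$
\cite{BGMR}. Fern\'andez, Fino, Kovalev and Mu\~noz \cite[Theorem 4.2]{FFKM}
obtained non-formal Sasaki--Einstein $7$-manifolds with $4\leq b_2\leq 9$ as
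circle bundles over the product of $\CP^1$ with a del Pezzo surface. All these
examples have $b_3=0$. In general, $b_3$ must be even, and $b_2\leq 1$ forces
formality. Jeong, Kim, Park and Won \cite{JKPW} recently realized every even
$b_3$ with $b_2=0$.

Less is known about formal examples with $b_2\geq 2$. The only one that we
have found in the literature is a circle bundle over the blow-up of $\CP^3$ at
four points (see \cite{FIM} and \cite[Section 4]{FFKM}). It is formal and
Sasakian, but the argument given for the Einstein condition does not apply.
Indeed, the base is not Fano, since $-K$ has non-positive degree on the proper
transform of a line through two of the points.

This paper has two aims. The main one is to settle the existence question in
the whole range of Betti numbers. In Theorem \ref{th:main} we prove that
\emph{for all $k\geq2$ and $m\geq0$ there are infinitely many non-formal, and
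for all $k\geq 1$ and $m\geq0$ infinitely many formal, simply connected compact
Sasaki--Einstein $7$-manifolds with $b_2=k$ and $b_3=2m$}. Their cones have
holonomy $\SU(4)$. As a consequence, we determine the rational homotopy types
of simply connected Sasaki--Einstein $7$-manifolds which are formal or have
$b_2\leq2$ (Corollary \ref{cor:types}).

Our examples are Seifert bundles over blown-up quadric fibrations, with large
orbifold multiplicities along an anticanonical divisor. The use of Seifert
bundles follows Boyer, Galicki and Koll\'ar \cite{BGK,Kol}, and
K\"ahler--Einstein metrics with small cone angles are the subject of \cite{CR}.
We obtain the metrics by comparison with a toric pair, in the spirit of the
interpolation argument of Li and Sun \cite{LS}.

The second aim is to decide when a given Sasaki--Einstein $7$-manifold is
formal. Mu\~noz and Tralle \cite{MT} identified the obstruction, which is the
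Bianchi--Massey tensor of Crowley and Nordstr\"om \cite{CN}. We find all the
cubic forms for which it vanishes (Theorem \ref{th:criterion}). It follows that
a regular Sasaki--Einstein $7$-manifold with $b_2\geq2$ is formal exactly when
its base belongs to one of the Mori--Mukai families 3.9 and 3.19
(Theorem \ref{th:regular}). Thus every regular one with $b_2\geq3$ is
non-formal, which includes the examples of \cite{FFKM}. A toric one is formal
exactly when its moment polytope arises from a tetrahedron by cutting off
vertices (Theorem \ref{th:toric}).

Sections \ref{sec:SE} and \ref{sec:models} collect the facts that we use on
Einstein metrics and on minimal models. The criterion for formality is proved
in Section \ref{sec:criterion} and applied in Section \ref{sec:regular}. We
construct the K\"ahler--Einstein orbifolds in Section \ref{sec:KE}, and study
the $7$-manifolds lying over them in Section \ref{sec:main}.

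\section{Sasaki--Einstein manifolds and Fano orbifolds}\label{sec:SE}

We refer to \cite{BG} for Sasakian geometry. Cohomology has real coefficients
unless stated otherwise. Let $M$ be a compact connected Sasakian $7$-manifold
with contact form $\eta$. Its basic cohomology $H_B^*$, with the class
$\omega=[d\eta]\in H^2_B$, satisfies Poincar\'e duality, the hard Lefschetz
theorem and the Hodge--Riemann relations of a K\"ahler threefold. If $M$ is
quasi-regular with space of Reeb orbits $X$, then $H_B^*=H^*(X)$. We always
assume that
\begin{equation}\label{eq:hyp}
H^1_B=0,\qquad H_B^{2,0}=0 .
\end{equation}
This holds if $M$ is Sasaki--Einstein, because the transverse Ricci curvature
is then positive. Put $V=H^2_B$, and for $a,b\in V$ set
$$
\mu(a)=\int a^3,\qquad q(a,b)=\int a\,b\,\omega .
$$
We call $\mu$ the \emph{basic cubic form}. By \eqref{eq:hyp}, the form $q$ has
signature $(1,\dim V-1)$.

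Let $X$ be a smooth projective threefold and $\sum D_i$ a simple normal
crossing (snc) divisor. The pair $(X,\sum(1-1/p_i)D_i)$, with $p_i$ positive
integers, defines an orbifold. If the $p_i$ are pairwise coprime, its local
groups act faithfully on the orbifold canonical bundle, whose unit circle
bundle is therefore a manifold. This manifold is Sasaki--Einstein when the
orbifold is K\"ahler--Einstein with positive scalar curvature \cite{BG,BGK}.

\subsection*{The valuative criterion}
Let $Z$ be a smooth projective threefold, $\Delta$ a $\Q$-divisor and $L$ an
ample $\Q$-divisor. For a prime divisor $W$ on a smooth projective birational
model $f\colon Z'\to Z$, with valuation $v=\operatorname{ord}_W$, put
$$
A_{Z,\Delta}(v)=1+v(K_{Z'/Z})-v(\Delta),\qquad
S_L(v)=\frac1{L^3}\int_0^\infty\vol(f^*L-xW)\,dx .
$$
Note that $S_{cL}=cS_L$ for $c>0$, and that $A_{Z,D}\geq0$ if $D$ is a reduced
snc divisor. On a toric variety, $n_G$ denotes the primitive generator of the
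ray corresponding to an invariant prime divisor $G$.

\begin{theorem}\label{th:known}
Let $\Delta=\sum d_G\,G$ have snc support and rational coefficients in $[0,1)$,
and suppose that $L=-(K_Z+\Delta)$ is ample.
\begin{enumerate}[\upshape(i)]
\item If $(Z,\Delta)$ is toric and the polytope
$\{u:\la u,n_G\ra\geq d_G-1\text{ for all }G\}$ has barycentre $0$, then
$S_L(v)\leq A_{Z,\Delta}(v)$ for all $v$.
\item Suppose that each $1/(1-d_G)$ is an integer, and that for some $\theta<1$
we have $S_L(v)\leq\theta A_{Z,\Delta}(v)$ for all $v$. Then the orbifold
$(Z,\Delta)$ has a K\"ahler--Einstein metric with positive scalar curvature.
\end{enumerate}
\end{theorem}

In (i) the pair is K\"ahler--Einstein \cite{BB}, hence K-semistable \cite{Ber},
and the inequality is the valuative criterion \cite{Fu2,Li}. In (ii) the pair
is uniformly K-stable \cite{BJ,Fu2}, so it has a weak K\"ahler--Einstein metric
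\cite{LTW,LXZ}, and this metric is smooth in the orbifold charts \cite{GP,LT}.

\section{Minimal models and Massey products}\label{sec:models}

A manifold is \emph{formal} if its minimal model $(\bigwedge W,d)$ is
quasi-isomorphic to its cohomology algebra with zero differential. In that case
all its Massey products vanish \cite{DGMS}. By \cite[Theorem 3.1]{FM}, a
compact connected orientable $7$-manifold is formal if it is
\emph{$3$-formal}. This means that there is a graded splitting
$W^{\leq3}=C\oplus N$, with $d(C)=0$ and $d$ injective on $N$, such that every
closed element of the ideal generated by $N$ in $\bigwedge W^{\leq3}$ is exact
in $\bigwedge W$.

Let $M$ be as in Section \ref{sec:SE}. By \cite{Tie} (see also \cite{BFMT}),
a model of $M$ is
$$
\mathcal A=H_B^*\otimes\textstyle\bigwedge(y),\qquad |y|=1,\quad
dy=\omega,\quad d(H_B^*)=0 .
$$
Multiplication by $\omega$ is an isomorphism $V\to H^4_B$, and $H^5_B=0$. Hence
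$H^1(M)=H^6(M)=0$ and
\begin{equation}\label{eq:cohom}
\begin{aligned}
H^2(M)&=V/\R\omega, & H^3(M)&=H^3_B,\\
H^4(M)&=H^3_B\,y, & H^5(M)&=\{\gamma y:\gamma\in H^4_B,\ \gamma\omega=0\}.
\end{aligned}
\end{equation}
In particular, $b_3(M)$ is even, and the products $H^2(M)\cdot H^2(M)$ and
$H^2(M)\cdot H^3(M)$ vanish (cf.\ \cite{MT}).

Define a commutative product $*$ on $V$, with unit $\omega$, by
$$
\omega\,(a*b)=a\,b .
$$
Then $q(a*b,c)=\int abc$, so the operators $a*(\cdot)$ are self-adjoint for
$q$. Since $ab=d((a*b)y)$, the triple Massey product of any three classes of
degree $2$ is defined. It has no indeterminacy, and
\begin{equation}\label{eq:massey}
\la[a],[b],[c]\ra=\omega\,\big(a*(b*c)-(a*b)*c\big)\,y\ \in H^5(M).
\end{equation}
Let $\nu(M)$ be the dimension of the span of these Massey products. By
\eqref{eq:cohom} and \eqref{eq:massey}, it equals the dimension of the span of
the associators $a*(b*c)-(a*b)*c$ in $V$.

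\section{On the formality of Sasaki--Einstein $7$-manifolds}
\label{sec:criterion}

The equivalence of (i) and (ii) below restates the criterion of Mu\~noz and
Tralle \cite{MT}, and we prove it by their method. Condition (iii) does not
involve $\omega$.

\begin{theorem}\label{th:criterion}
Let $M$ be a compact Sasaki--Einstein $7$-manifold or, more generally, a
compact Sasakian $7$-manifold satisfying \eqref{eq:hyp}. The following are
equivalent.
\begin{enumerate}[\upshape(i)]
\item $M$ is formal.
\item The product $*$ is associative, that is, $\nu(M)=0$.
\item In suitable linear coordinates on $V$, the form $\mu$ is one of
\begin{gather*}
x_1^3+\dots+x_r^3,\qquad\qquad x_1^3+\dots+x_r^3+t^3-3tu^2,\\
x_1^3+\dots+x_r^3+t\,(tu-w_1^2-\dots-w_s^2),
\end{gather*}
with $r,s\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:massey}, (i) implies (ii). Assume (ii), and let $P\subset V$ be
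the $q$-orthogonal complement of $\omega$. The minimal model
$f\colon\bigwedge W\to\mathcal A$ has $W^1=0$, $W^2=P$ and
$W^3=H^3_B\oplus N$. Here $d$ vanishes on $P$ and $H^3_B$ and maps $N$
isomorphically onto $\Sym^2P$. The map $f$ is the inclusion on $P$ and $H_B^3$,
and sends the element of $N$ with differential $a\cdot b$ to $(a*b)y$. To check
$3$-formality, it is enough by \eqref{eq:cohom} to consider closed elements of
degree $5$ or $7$, that is, $z\in N\otimes\Sym^jP$ with $j=1,2$. By
associativity, the inclusion of $P$ extends to a homomorphism of algebras
$h\colon\Sym P\to(V,*)$, and $f(z)=\omega^j\,h(dz)\,y=0$. So $z$ is exact, and
(i) follows.

Next we show that (ii) implies (iii). Put $\tau(a)=q(a,\omega)$, so that
$q(a,b)=\tau(a*b)$ and $\mu(a)=\tau(a*a*a)$. The algebra $(V,*)$ is a product
of local algebras, which are mutually orthogonal. On a factor where $q$ is
definite, all multiplication operators are diagonalizable over $\R$. Such a
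factor is therefore $\R$, and contributes a cube to $\mu$. By the signature of
$q$, there is at most one other factor $V_0$. If $V_0$ is a field, then
$V_0=\C$, and it contributes $\operatorname{Re}(t+iu)^3$ after a complex
rescaling.

Suppose that $V_0$ has maximal ideal $\fm\neq0$ and unit $e$. The orthogonal
complement of $\fm$ in $V_0$ is the annihilator of $\fm$. It is non-zero and
contained in $\fm$, hence isotropic, so it is a line $\R\sigma$. Thus
$V_0=\R e\oplus\fm$, $\tau(\sigma)\neq0$, and $q$ is negative definite on
$\fm/\R\sigma$. The elements of $\fm$ act on this quotient by nilpotent
self-adjoint operators, hence by zero. So $\fm*\fm\subset\R\sigma$ and
$\fm*\fm*\fm=0$. For $w\in\fm\cap\ker\tau$ we obtain
$$
\mu(te+w+u\sigma)=t^2\big(\tau(e)t+3\tau(\sigma)u\big)+3t\,q(w,w),
$$
and a linear change of coordinates gives the third form.

Conversely, each form in (iii) can be written as $\tau'(a\circ a\circ a)$,
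where $\tau'$ is linear and $\circ$ is a commutative associative product with
unit. One takes $\R^r$, $\R^r\times\C$ or
$\R^r\times(\R e\oplus\R^s\oplus\R\sigma)$, where in the last case
$w\circ w'=-\la w,w'\ra\sigma$ and $w\circ\sigma=\sigma\circ\sigma=0$. Then
$\int abc=\tau'(a\circ b\circ c)$. As $q$ is non-degenerate, $\omega$ is
invertible for $\circ$, and $a*b=\omega^{-1}\circ a\circ b$. This product is
associative.
\end{proof}

If $b_2(M)\leq1$, then $\dim V\leq2$ and (ii) is automatic. The diagonal forms
in (iii) also appear in Wilson's work \cite{Wil}, as examples for which the
normalized K\"ahler cone has constant curvature.

For $a\in V$, let $\rk a=\dim(a*V)$. This is the rank of the bilinear form
$(b,c)\mapsto\int abc$.

\begin{proposition}\label{prop:rank}
Suppose that $M$ is formal, and let $a,b\in V$. If $ab=0$ in $H^4_B$, then
$\rk a+\rk b\leq\dim V$. If $a^2=0$, then $\rk a\leq1$.
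\end{proposition}

\begin{proof}
If $ab=0$, then $q(a*c,b*c')=\tau(a*b*c*c')=0$ for all $c,c'$. So $a*V$ and
$b*V$ are orthogonal. Both claims follow from the signature of $q$.
\end{proof}

\begin{corollary}\label{cor:nonformal}
Let $X$ be a smooth projective threefold with $h^{1,0}=h^{2,0}=0$, and let
$M\to X$ be a circle bundle with ample Euler class. Then $M$ is non-formal in
each of the following cases.
\begin{enumerate}[\upshape(a)]
\item $X$ has a morphism onto a smooth projective surface with $b_2\geq2$.
\item $X$ is the blow-up of a smooth projective threefold $Y$, with $b_2(Y)=2$,
along a smooth connected curve $C$, and some $w\in H^2(Y)$ of rank $2$
satisfies $w\cdot C=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The surface has $h^{2,0}=0$. By the Hodge index theorem, it carries an
ample class $h$ and a real class $a$ with $a^2=0$ and $ah\neq0$. On $X$ we have
$\int ah^2=0$ and $\int ah\omega\neq0$, so $\rk a\geq2$.

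(b) Let $E$ be the exceptional divisor and $h$ an ample class on $Y$. Then
$Eh^2=0$ and $E^2h\neq0$, so $\rk E\geq2$. Moreover $wE=0$, $\rk w\geq 2$ and
$\dim V=3$. In both cases Proposition \ref{prop:rank} applies.
\end{proof}

\section{Formality of regular and toric Sasaki--Einstein manifolds}
\label{sec:regular}

\subsection{The regular case}
The base of a compact regular Sasaki--Einstein $7$-manifold is a
K\"ahler--Einstein Fano threefold. We use the classification of Mori and Mukai
\cite{MM}, with the numbering of \cite{Ara}. Family 3.19 consists of the
blow-up of a smooth quadric at two points not lying on a line of the quadric.
Family 3.9 consists of the blow-ups of
$\mathbb P(\cO\oplus\cO(2))\to\CP^2$ along a smooth quartic curve in a section
with normal bundle $\cO(2)$. All members of both families are
K\"ahler--Einstein (see \cite{Ara} and \cite[Section 1]{CD}).

\begin{theorem}\label{th:regular}
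Let $M$ be a compact regular Sasaki--Einstein $7$-manifold with base $X$. Then
$M$ is formal if and only if $b_2(M)\leq1$ or $X$ belongs to family 3.9 or
3.19. In particular, $M$ is non-formal if $b_2(M)\geq3$.
\end{theorem}

\begin{proof}
We may assume that $b_2(X)=b_2(M)+1\geq3$. By the tables of \cite{MM}, a Fano
threefold with $b_2\geq4$ is an iterated blow-up of one of the threefolds 3.27,
3.28, 3.30, 3.31. These are $\CP^1$-bundles over $\CP^1\times\CP^1$ or over the
Hirzebruch surface $\F_1$, so Corollary \ref{cor:nonformal}(a) applies.

There are $31$ families with $b_2(X)=3$. The members of
$$
3.1,\ 3.2,\ 3.3,\ 3.4,\ 3.8,\ 3.17,\ 3.24,\ 3.27,\ 3.28,\ 3.31
$$
map onto $\CP^1\times\CP^1$ or $\F_1$, so again $M$ is non-formal. Fifteen
further families are covered by Corollary \ref{cor:nonformal}(b), as follows.
\begin{itemize}
\item In families 3.6, 3.10, 3.12, 3.15, 3.18, 3.20 and 3.25, $X$ is the
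blow-up of $\CP^3$ or of a quadric along two disjoint curves. Let $Y$ be the
blow-up along the first curve and $w$ its exceptional divisor.
\item In families 3.7 and 3.13, $Y\subset\CP^2\times\CP^2$ is the flag
manifold, with hyperplane classes $h_1,h_2$. The bilinear form of
$w=\alpha h_1+\beta h_2$ has determinant $-(\alpha^2+\alpha\beta+\beta^2)$, so
every $w\neq0$ has rank $2$.
\item In families 3.5 and 3.21, $Y=\CP^1\times\CP^2$, and $C$ has bidegree
$(5,2)$ or $(2,1)$. The determinant for $w=\alpha h_1+\beta h_2$ is $-\beta^2$.
If $w\neq0$ and $w\cdot C=0$, then $\beta\neq0$.
\item In families 3.11, 3.16, 3.23 and 3.30, $Y$ is the blow-up of $\CP^3$ at a
point, with hyperplane class $h$ and exceptional divisor $e$, and $C$ is the
proper transform of a curve through that point. The determinant for
$w=\alpha h+\beta e$ is $\alpha\beta$. Since $h\cdot C$ and $e\cdot C$ are
positive, it is non-zero if $w\neq0$ and $w\cdot C=0$.
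\end{itemize}
Families 3.14, 3.22, 3.26 and 3.29 have no K\"ahler--Einstein members
\cite{Fu1,Ara}.

This leaves 3.9 and 3.19. Here $X$ contains a divisor $E\cong\CP^2$ with
negative normal bundle, so $V=\R E\oplus\{a:a|_E=0\}$. Accordingly, $\mu$ is
the sum of a cube and a binary cubic. As $q$ is non-degenerate, the binary
cubic is neither zero nor a cube, so it is equivalent to $t^3+u^3$,
$t^3-3tu^2$ or $t^2u$. By Theorem \ref{th:criterion}, $M$ is formal.
\end{proof}

\subsection{The toric case}
We first express $\nu(M)$ through the relations of the ring $H_B^*$. The
trilinear forms in the next proof correspond to Harrison's centre of the cubic
form \cite{Har}.

\begin{lemma}\label{lem:nu}
Let $K$ be the kernel of the product $\Sym^2V\to H^4_B$. Then
$\dim\big(\Sym^3V/(V\cdot K)\big)=\dim V-\nu(M)$.
\end{lemma}

\begin{proof}
The space $K$ is spanned by the elements $a\cdot b-(a*b)\cdot\omega$. So the
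dual of the quotient consists of the symmetric trilinear forms $\psi$ with
$\psi(a,b,c)=\psi(a*b,\omega,c)$. Applying this identity twice gives
$\psi(a,b,c)=g((a*b)*c)$, where $g=\psi(\cdot,\omega,\omega)$. Conversely, for
any $g\in V^*$ this formula defines a trilinear form satisfying the identity,
and that form is symmetric exactly when $g$ vanishes on all associators.
\end{proof}

A compact Sasakian $7$-manifold is \emph{toric} if a $4$-torus acts effectively
by automorphisms and its Lie algebra contains the Reeb field. The image of the
moment map is then a simple $3$-dimensional polytope \cite{BG}. See \cite{FOW}
for the existence of toric Sasaki--Einstein metrics.

\begin{theorem}\label{th:toric}
Let $M$ be a compact toric Sasakian $7$-manifold whose moment polytope has $n$
facets. Let $c$ be the number of triples of pairwise adjacent facets with no
common vertex. Then $\nu(M)=n-4-c$. Moreover, $M$ is formal if and only if the
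polytope is obtained, combinatorially, from a tetrahedron by successively
cutting off vertices.
\end{theorem}

\begin{proof}
After a small deformation of the Reeb field, $M$ is quasi-regular over a
projective toric orbifold $X$ whose polytope has the same combinatorial type.
In particular \eqref{eq:hyp} holds. Let $\Sigma$ be the dual triangulation of
$S^2$ and $J\subset\R[z_1,\dots,z_n]$ its Stanley--Reisner ideal. By \cite{Dan},
$H^*(X)$ is the quotient of $\R[z_1,\dots,z_n]/J$ by a regular sequence of
three linear forms. Hence $\dim V=n-3$, and the minimal generators of $J$ give
minimal generators of the kernel of $\Sym V\to H^*(X)$. The cubic ones
correspond to the $c$ \emph{missing triangles} of $\Sigma$, that is, the cycles
of three edges which do not bound a face. As $\dim H^6(X)=1$, we get
$\dim(\Sym^3V/(V\cdot K))=1+c$. Lemma \ref{lem:nu} gives $\nu(M)=n-4-c$.

Cutting along a missing triangle writes $\Sigma$ as a connected sum of two
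triangulated spheres, with $n=n_1+n_2-3$ and $c=c_1+c_2+1$. So $n-4-c$ is
additive under connected sum. If $c=0$, it is non-negative and vanishes only
for the boundary of a tetrahedron. Therefore $\nu(M)=0$ exactly when $\Sigma$
is a connected sum of boundaries of tetrahedra. This is dual to the stated
condition, and Theorem \ref{th:criterion} concludes the proof.
\end{proof}

\section{K\"ahler--Einstein orbifolds from quadric fibrations}\label{sec:KE}

Fix integers $m,n\geq0$. We construct orbifolds of two types. Type I will give
the formal examples and type II the non-formal ones.

\subsection{The threefolds}
Let $(e_1,e_2,e_3)=(m,0,1)$, and consider the toric threefold
$$
Y_0=\mathbb P\big(\cO(e_1)\oplus\cO(e_2)\oplus\cO(e_3)\big)
\longrightarrow\CP^1 .
$$
Let $t$ be an affine coordinate on the base, $F$ the class of a fibre and $H$
the tautological class. Our convention is that the fibre coordinate $x_i$ is a
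section of $H-e_iF$. Thus $|H|$ has no base points, and
$-K_{Y_0}\sim3H+(1-m)F$. Pull-backs of $H$ and $F$ keep the same names. Put
$$
T_0=\{t=0\},\quad T_1=\{x_1=0\},\quad T_2=\{x_2=0\},\quad \Gamma=T_1\cap T_2 .
$$
In \emph{type I}, let $Y=Y_0$ and $I=\{0,1,2\}$. In \emph{type II}, let $Y$ be
the blow-up of $Y_0$ along $\Gamma$ and $I=\{0,1,2,3\}$, where $T_3$ is the
exceptional divisor and $T_0,T_1,T_2$ now denote proper transforms. In both
types $Y$ is toric, and $T=\sum_{i\in I}T_i$ satisfies $K_Y+T\sim-H$.

Choose distinct fibres $F_1,\dots,F_n$ of $Y\to\CP^1$ other than $T_0$. Let
$\pi\colon Z\to Y$ be the blow-up of the curves $C_j=T_1\cap F_j$, with
exceptional divisor $E=\sum E_j$. Let $D_i$ be the proper transform of $T_i$,
and $D=\sum D_i$. Then
\begin{equation}\label{eq:crepant}
\pi^*T_1=D_1+E,\qquad \pi^*T_i=D_i\ \ (i\neq1),\qquad
K_Z+D=\pi^*(K_Y+T)\sim-H .
\end{equation}
Take a general member of $|2H|$ on $Y_0$, and let $B$ be its pull-back to $Z$.
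By Bertini's theorem, $D+E+B$ is an snc divisor. Let $X\to Z$ be the double
cover branched along $B$. It is smooth. The preimages $\widetilde D_i$ and
$\widetilde E_j$ of $D_i$ and $E_j$ are smooth and form an snc divisor. Each of
them is connected, since $B$ meets every $D_i$ and $E_j$.

\begin{lemma}\label{lem:betti}
The threefold $X$ is simply connected and $b_3(X)=2m$. A basis of $H^2(X)$ is
given by $H,F,\widetilde E_1,\dots,\widetilde E_n$, together with
$\widetilde D_3$ in type II.
\end{lemma}

\begin{proof}
The corresponding double cover of $Y_0$ is a quadric fibration
$X_0=\{x_0^2=\sum_{i,j=1}^3 f_{ij}x_ix_j\}$, where $f_{ij}$ is a general binary
form of degree $e_i+e_j$. The form $\det(f_{ij})$ has degree $2m+2$. Its zeros
are simple, because this is an open condition which can be met by a diagonal
matrix. So $2m+2$ fibres are quadric cones and the others are smooth, whence
$\chi(X_0)=8-(2m+2)$. By Tsen's theorem the fibration has a section, so $X_0$
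is rational. Hence it is simply connected and $H^2(X_0)$ is spanned by
divisors. All fibres are irreducible, and the monodromy exchanges the two
rulings. Thus $H,F$ is a basis of $H^2(X_0)$, and $b_3(X_0)=6-\chi(X_0)=2m$.

Now $X$ is obtained from $X_0$ by blowing up the preimage of $\Gamma$ (in
type II) and then the preimages of the $C_j$. Since
$H\cdot\Gamma=H\cdot C_j=1$, each centre is a double cover of $\CP^1$ branched
at two points, hence a smooth rational curve. The lemma follows.
\end{proof}

\subsection{The metrics}
For $\beta\in\R_{>0}^I$, put
$$
L_\beta=\sum_{i\in I}\beta_iD_i\quad\text{on }Z,\qquad
L'_\beta=\sum_{i\in I}\beta_iT_i\quad\text{on }Y .
$$
For an invariant prime divisor $G\subset Y$, let $\beta_G\geq0$ be its
coefficient in $L'_\beta$. Suppose that $L_\beta$ and $L'_\beta$ are ample. Let
$\bar u$ be the barycentre of the polytope
$\Pi_\beta=\{u:\la u,n_G\ra\geq-\beta_G\text{ for all }G\}$, and define
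$$
s_G=\beta_G+\la\bar u,n_G\ra>0,\qquad s_i=s_{T_i},\qquad
\lambda=\max_G s_G,\qquad \kappa=\frac{(L'_\beta)^3}{L_\beta^3}.
$$
These are continuous functions of $\beta$. The function $\kappa$ is homogeneous
of degree $0$, and the others of degree $1$.

\begin{lemma}\label{lem:cone}
Let $\cU$ be the set of $\beta$ such that $L_\beta$ and $L'_\beta$ are ample
and $\kappa s_i<\beta_i$ for all $i\in I$. Then $\cU$ is a non-empty open cone.
\end{lemma}

\begin{proof}
Only non-emptiness needs proof. Let $\epsilon>0$ be small, and take
$\beta=(1,\epsilon,\epsilon)$ in type I and
$\beta=(1,\epsilon,\epsilon,\epsilon/2)$ in type II. Then
$L_\beta=D_0+\epsilon R$, where $R=D_1+D_2$ or $R=D_1+D_2+\frac12D_3$,
respectively. We check that $R$ is ample on every component of every fibre of
$Z\to\CP^1$. Note that $D_1$ is disjoint from the proper transform $F_j'$ of
$F_j$.

In type I, $R$ has degree $2$ on an irreducible fibre $\CP^2$, and degree $1$
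on $F'_j\cong\CP^2$. On $E_j\cong\F_1$ it is the sum of a section of square $1$
and a ruling. In type II, the irreducible fibres and the $F'_j$ are copies of
$\F_1$, with ruling $f$ and $(-1)$-curve $e$. The restriction of $R$ is
$2f+\frac12e$ and $f+\frac12e$, respectively. On $E_j\cong\CP^1\times\CP^1$ it
has bidegree $(1,\frac12)$. All these classes are ample. Since $D_0$ is a
fibre, $L_\beta$ is ample for small $\epsilon$, and likewise so is $L'_\beta$.
Both have cube $3\epsilon^2R^2F+O(\epsilon^3)$, so $\kappa\to1$ as
$\epsilon\to0$.

With respect to the characters $x_1/x_3$, $x_2/x_3$, $t$, the rays of $T_0$,
$T_1$, $T_2$, $T_3$ are generated by $(0,0,1)$, $(1,0,0)$, $(0,1,0)$,
$(1,1,0)$. Those of $\{x_3=0\}$ and $\{t=\infty\}$ are generated by $(-1,-1,0)$
and $(m-1,-1,-1)$. Therefore
$$
\Pi_\beta=\{u:\ (u_1,u_2)\in\epsilon\Pi,\ \ -1\leq u_3\leq(m-1)u_1-u_2\},
$$
where the polygon $\Pi$ is given by $u_1\geq-1$, $u_2\geq-1$, $u_1+u_2\leq0$
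and, in type II, also $u_1+u_2\geq-\frac12$. By symmetry, the barycentre of
$\Pi$ is $(-c,-c)$ for some $c>0$. After dividing $u_1$ and $u_2$ by
$\epsilon$, the polytope $\Pi_\beta$ converges to $\Pi\times[-1,0]$. Hence
$$
\frac{s_0}{\beta_0}\to\frac12,\qquad
\frac{s_1}{\beta_1},\ \frac{s_2}{\beta_2}\to1-c,\qquad
\frac{s_3}{\beta_3}\to1-4c\quad\text{(in type II)}.
$$
All the limits are less than $1$, so $\beta\in\cU$ for small $\epsilon$.
\end{proof}

\begin{proposition}\label{prop:KE}
There are pairwise distinct primes $p_i$, $i\in I$, all as large as we wish,
such that the orbifold
$$
\cX=\Big(X,\ \sum_{i\in I}\big(1-\tfrac1{p_i}\big)\widetilde D_i\Big)
$$
has a K\"ahler--Einstein metric with positive scalar curvature.
\end{proposition}

\begin{proof}
Fix $\beta^*\in\cU$. By the prime number theorem, there are pairwise distinct
primes $p_i=p_i(r)$ with $r/p_i\to\beta_i^*$ as $r\to\infty$. Put
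$\beta_i=1/p_i$. Then $r\beta\to\beta^*$, so $\kappa$ stays bounded and
$\lambda\to0$. For large $r$ we therefore have $\beta\in\cU$ and
$$
\theta:=\max\Big\{4\kappa\lambda,\ \max_{i\in I}\frac{\kappa s_i}{\beta_i}
\Big\}<1 .
$$
Let $\Delta=\sum(1-\beta_i)D_i+\frac12B$. By \eqref{eq:crepant},
$-(K_Z+\Delta)\sim_\Q L_\beta$, which is ample. The orbifold $\cX$ is an
unramified double cover of the orbifold $(Z,\Delta)$. By
Theorem \ref{th:known}(ii), it suffices to prove that
$S_{L_\beta}(v)\leq\theta A_{Z,\Delta}(v)$ for all $v$.

Put $a=A_{Z,D}(v)$. By \eqref{eq:crepant}, also $a=A_{Y,T}(v)$. Since $D+E+B$
is snc, we have $v(E)\leq a$ and $v(B)\leq a$. Hence
\begin{equation}\label{eq:A}
A_{Z,\Delta}(v)=a-\tfrac12v(B)+\sum\beta_i\,v(D_i)
\ \geq\ \tfrac12a+\sum\beta_i\,v(D_i).
\end{equation}

To bound $S_{L_\beta}(v)$, consider on $Y$ the invariant divisor
$\Theta=\sum_G(1-s_G/\lambda)G$. Its coefficients are rational and lie in
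$[0,1)$. The divisor $-(K_Y+\Theta)=\lambda^{-1}\sum s_GG$ is $\Q$-linearly
equivalent to $\lambda^{-1}L'_\beta$. Its polytope is
$\lambda^{-1}(\Pi_\beta-\bar u)$, which has barycentre $0$. We apply
Theorem \ref{th:known}(i) and discard the components of $\Theta$ not contained
in $T$. This gives
$$
S_{L'_\beta}(v)\leq\lambda A_{Y,\Theta}(v)
\leq\lambda a+\sum s_i\,v(T_i)
\leq2\lambda a+\sum s_i\,v(D_i),
$$
where the last step uses \eqref{eq:crepant} and $s_1v(E)\leq\lambda a$.
Finally, $\pi^*L'_\beta-L_\beta=\beta_1E$ is effective, and adding an effective
divisor does not decrease the volume. Therefore
$$
S_{L_\beta}(v)\leq\kappa\,S_{L'_\beta}(v)
\leq\theta\Big(\tfrac12a+\sum\beta_i\,v(D_i)\Big),
$$
and \eqref{eq:A} completes the proof.
\end{proof}

\section{Sasaki--Einstein $7$-manifolds with prescribed Betti numbers}
\label{sec:main}

Let $\cX$ be as in Proposition \ref{prop:KE}. By Section \ref{sec:SE}, the unit
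circle bundle $M_0$ of its canonical bundle is a Sasaki--Einstein manifold. Let
$M$ be the universal cover of $M_0$, which is compact by Myers' theorem.

\begin{lemma}\label{lem:pi1}
The orbifold $\cX$ is simply connected. Consequently, it is also the orbifold
of Reeb orbits of $M$.
\end{lemma}

\begin{proof}
As $X$ is simply connected, $\pi_1^{\rm orb}(\cX)$ is normally generated by
meridians $\gamma_i$ of the $\widetilde D_i$, and $\gamma_i^{p_i}=1$. Let $Q$
be a general fibre of $X_0\to\CP^1$. A general line in $Q$ meets
$\widetilde D_1$ and $\widetilde D_2$ transversally, once each, and misses the
other $\widetilde D_i$. A sphere with two cone points of coprime orders is
simply connected, so $\gamma_1=\gamma_2=1$. In type II, take a line in $Q$
through a point lying over $\Gamma$. Its proper transform meets
$\widetilde D_3$ transversally at one point and misses the other
$\widetilde D_i$, so $\gamma_3=1$. Thus $\pi_1^{\rm orb}(\cX)$ is a quotient of
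$\pi_1(X\setminus\widetilde D_0)$. In the latter group $\gamma_0=1$, since
$X\to\CP^1$ has a section.

It follows that $\pi_1(M_0)$ is generated by a generic Reeb orbit, which gives
the second claim.
\end{proof}

\begin{lemma}\label{lem:torsion}
The group $H^4(M,\Z)$ has an element of order $p=p_0$.
\end{lemma}

\begin{proof}
We use coefficients in the localization $\Z_{(p)}$, and write
$H^*_{\rm orb}=H^*_{S^1}(M)$ for the orbifold cohomology of $\cX$. Let
$e\in H^2_{\rm orb}$ be the Euler class of $M$. By the Gysin sequence,
$H^4_{\rm orb}/eH^2_{\rm orb}$ embeds in $H^4(M,\Z_{(p)})$. This quotient is
finite by the hard Lefschetz theorem, so it suffices to show that it is
non-zero.

The fibre $\Phi=\widetilde D_0$ is a smooth quadric, blown up at two points in
type II. Let $\ell_1,\ell_2\subset\Phi$ be general lines of the two rulings,
and $z=[\ell_1]-[\ell_2]\in H_2(\Phi,\Z)$. By Lemma \ref{lem:betti}, $z$
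vanishes in $H_2(X,\Q)$. All strata of $\sum_{i\neq0}\widetilde D_i$ are
transverse to $\Phi$. So a neighbourhood of $\Phi$ in $\cX$ is diffeomorphic to
the product of a disc modulo $\Z/p$ and an orbifold with underlying space
$\Phi$, whose local groups have order prime to $p$. The cohomology of this
neighbourhood is $H^*(\Phi)[x]/(px)$, where $x$ is the Euler class of the
normal bundle.

A class $\gamma\in H^4_{\rm orb}$ restricts to
$\gamma_2+\gamma_1x+\gamma_0x^2$ with $\gamma_j\in H^{2j}(\Phi)$, and we set
$\phi(\gamma)=\gamma_1(z)\in\Z/p$. A class in $H^2_{\rm orb}$ restricts to
$\alpha_1+\alpha_0x$ with $\alpha_1(z)=0$. Hence $\phi$ vanishes on products of
two such classes, and in particular on $eH^2_{\rm orb}$. On the other hand, the
push-forward to $\cX$ of $[\ell_2]\in H^2(\Phi)$ restricts to $[\ell_2]x$, and
on it $\phi$ takes the value $\ell_2\cdot(\ell_1-\ell_2)=1$.
\end{proof}

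\begin{theorem}\label{th:main}
Let $k\geq1$ and $m\geq0$. Among the simply connected compact Sasaki--Einstein
$7$-manifolds with $b_2=k$, $b_3=2m$ and cone holonomy $\SU(4)$, there are
\begin{enumerate}[\upshape(i)]
\item infinitely many homotopy types of formal manifolds, and
\item if $k\geq2$, infinitely many homotopy types of non-formal manifolds.
\end{enumerate}
Conversely, a non-formal compact Sasaki--Einstein $7$-manifold has $b_2\geq2$
and even $b_3$.
\end{theorem}

\begin{proof}
For (i) take $M$ of type I with $n=k-1$, and for (ii) take $M$ of type II with
$n=k-2$. By Lemma \ref{lem:pi1}, $H_B^*=H^*(X)$. So $b_2(M)=k$ and $b_3(M)=2m$,
by \eqref{eq:cohom} and Lemma \ref{lem:betti}. Since $p_0$ can be arbitrarily
large, Lemma \ref{lem:torsion} yields infinitely many homotopy types.

In type I, the classes $\omega,F,\widetilde E_1,\dots,\widetilde E_n$ form a
basis of $V$, because $\omega$ is non-zero on a general fibre. We have
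$F^2=F\widetilde E_j=0$, and $\widetilde E_i\widetilde E_j=0$ for $i\neq j$.
Fix $j$. The annihilator in $H^4(X)$ of $F$ and the $\widetilde E_i$ with
$i\neq j$ has dimension $2$. It contains $\widetilde E_j^2$ and the independent
classes $\omega F$ and $\omega\widetilde E_j$. Hence
$\widetilde E_j*\widetilde E_j$ is a linear combination of $F$ and
$\widetilde E_j$. It follows that, for
$a,b,c\in\{F,\widetilde E_1,\dots,\widetilde E_n\}$, both $(a*b)*c$ and
$a*(b*c)$ vanish unless $a=b=c$, in which case they agree. As $\omega$ is the
unit, $*$ is associative. By Theorem \ref{th:criterion}, $M$ is formal.

In type II we have $F^2=0$. Moreover, on $X$,
$$
FH^2=2,\qquad FH\widetilde D_3=0,\qquad F\widetilde D_3^2=-2 .
$$
So $\rk F\geq2$, and $M$ is non-formal by Proposition \ref{prop:rank}.

Since $M$ is not a sphere, its cone has holonomy $\SU(4)$ or $\Sp(2)$. In the
second case, the parallel $(2,0)$-forms are the multiples of a complex
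symplectic form, so the Reeb flow preserves this form up to a factor. But the
subgroup $\Z/p_0$ of the Reeb circle fixes pointwise the complex hypersurface
lying over $\widetilde D_0$, and acts non-trivially on its normal bundle. A
hyperplane in $\C^4$ is not isotropic, so for this subgroup the factor is $1$.
It then acts with determinant $1$, a contradiction.

The last assertion follows from \eqref{eq:cohom} and
Theorem \ref{th:criterion}.
\end{proof}

\begin{corollary}\label{cor:types}
Let $N$ be a simply connected closed $7$-manifold which is formal or has
$b_2(N)\leq2$. Then $N$ has the rational homotopy type of a simply connected
compact Sasaki--Einstein manifold if and only if $b_3(N)$ is even and the cup
product $H^2(N,\Q)\times H^2(N,\Q)\to H^4(N,\Q)$ is zero. In particular, the
formal types which occur are exactly those of
$$
\#\,k\,(S^2\times S^5)\ \#\,2m\,(S^3\times S^4),\qquad k,m\geq0 .
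$$
\end{corollary}

\begin{proof}
The conditions are necessary by \eqref{eq:cohom}. If they hold, Poincar\'e
duality shows that $H^*(N,\Q)$ is the cohomology ring of one of the connected
sums above. Formality over $\R$ is equivalent to formality over $\Q$, and a
formal type is determined by its cohomology ring. So the formal case follows
from Theorem \ref{th:main}(i) if $k\geq1$. If $k=0$, take $S^7$ or the
Sasaki--Einstein manifold homeomorphic to $\#\,2m\,(S^3\times S^4)$ given in
\cite{JKPW}.

Suppose that $N$ is non-formal. By \cite{CN}, its rational homotopy type is
determined by the cohomology ring and the Bianchi--Massey tensor, and this
tensor vanishes exactly in the formal case. For our rings it is a linear map
\begin{equation}\label{eq:BM}
\ker\big(\Sym^2\Sym^2H^2\to\Sym^4H^2\big)\longrightarrow H^7 ,
\end{equation}
whose domain has dimension $k^2(k^2-1)/12$. So $k=2$ and the domain is a line.
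Any two non-zero maps \eqref{eq:BM} are then related by a ring automorphism
which multiplies $H^4$, $H^5$ and $H^7$ by a common factor. Hence $N$ is
rationally equivalent to the manifolds of Theorem \ref{th:main}(ii) with the
same Betti numbers.
\end{proof}

\begin{remark}
Corollary \ref{cor:types} fails for non-formal manifolds with $b_2=k\geq6$.
Indeed, for a Sasaki--Einstein manifold the map \eqref{eq:BM} is induced by
$q(a*b,c*d)$ on primitive classes \cite{MT}. If we normalize $\int\omega^3=1$,
this is a rational function of the restrictions of $q$ and $\mu$ to the
primitive classes. Allowing for the choice of a generator of $H^7$, these
tensors lie in a semialgebraic set of dimension at most
$1+\binom{k+1}2+\binom{k+2}3$, which is less than $k^2(k^2-1)/12$ for $k\geq6$.
But every rational tensor is realized by a simply connected closed
$7$-manifold \cite{CN}. We do not determine which non-formal rational homotopy
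types with $b_2\geq3$ contain a Sasaki--Einstein manifold.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ara} C. Araujo, A.-M. Castravet, I. Cheltsov, K. Fujita,
A.-S. Kaloghiros, J. Martinez-Garcia, C. Shramov, H. S\"u\ss, N. Viswanathan,
\emph{The Calabi problem for Fano threefolds}, London Math. Soc. Lecture Note
Ser. 485, Cambridge Univ. Press, 2023.

\bibitem{Ber} R. Berman, \emph{K-polystability of $\Q$-Fano varieties admitting
K\"ahler--Einstein metrics}, Invent. Math. 203 (2016).

\bibitem{BB} R. Berman, B. Berndtsson, \emph{Real Monge--Amp\`ere equations and
K\"ahler--Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse
Math. 22 (2013).

\bibitem{BFMT} I. Biswas, M. Fern\'andez, V. Mu\~noz, A. Tralle, \emph{On
formality of Sasakian manifolds}, J. Topol. 9 (2016).

\bibitem{BJ} H. Blum, M. Jonsson, \emph{Thresholds, valuations, and
K-stability}, Adv. Math. 365 (2020).

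\bibitem{BG} C. Boyer, K. Galicki, \emph{Sasakian geometry}, Oxford Univ.
Press, 2008.

\bibitem{BGK} C. Boyer, K. Galicki, J. Koll\'ar, \emph{Einstein metrics on
spheres}, Ann. of Math. 162 (2005).

\bibitem{BGMR} C. Boyer, K. Galicki, B. Mann, E. Rees, \emph{Compact
$3$-Sasakian $7$-manifolds with arbitrary second Betti number}, Invent. Math.
131 (1998).

\bibitem{CD} I. Cheltsov, T. Duarte Guerreiro, K. Fujita, I. Krylov,
J. Martinez-Garcia, \emph{K-stability of Casagrande--Druel varieties},
arXiv:2309.12522.

\bibitem{CR} I. Cheltsov, Y. Rubinstein, \emph{Asymptotically log Fano
varieties}, Adv. Math. 285 (2015).

\bibitem{CN} D. Crowley, J. Nordstr\"om, \emph{The rational homotopy type of
$(n-1)$-connected manifolds of dimension up to $5n-3$}, J. Topol. 13 (2020).

\bibitem{Dan} V. Danilov, \emph{The geometry of toric varieties}, Russian Math.
Surveys 33 (1978).

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, \emph{Real
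homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975).

\bibitem{FFKM} M. Fern\'andez, A. Fino, A. Kovalev, V. Mu\~noz, \emph{Nearly
parallel $\G_2$-manifolds: formality and associative submanifolds},
arXiv:2208.13046.

\bibitem{FIM} M. Fern\'andez, S. Ivanov, V. Mu\~noz, \emph{Formality of
$7$-dimensional $3$-Sasakian manifolds}, arXiv:1511.08930.

\bibitem{FM} M. Fern\'andez, V. Mu\~noz, \emph{Formality of Donaldson
submanifolds}, Math. Z. 250 (2005).

\bibitem{FKMS} Th. Friedrich, I. Kath, A. Moroianu, U. Semmelmann, \emph{On
nearly parallel $\G_2$-structures}, J. Geom. Phys. 23 (1997).

\bibitem{Fu1} K. Fujita, \emph{On K-stability and the volume functions of
$\Q$-Fano varieties}, Proc. London Math. Soc. 113 (2016).

\bibitem{Fu2} K. Fujita, \emph{A valuative criterion for uniform K-stability of
$\Q$-Fano varieties}, J. Reine Angew. Math. 751 (2019).

\bibitem{FOW} A. Futaki, H. Ono, G. Wang, \emph{Transverse K\"ahler geometry of
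Sasaki manifolds and toric Sasaki--Einstein manifolds}, J. Differential Geom.
83 (2009).

\bibitem{GP} H. Guenancia, M. P\u aun, \emph{Conic singularities metrics with
prescribed Ricci curvature: general cone angles along normal crossing
divisors}, J. Differential Geom. 103 (2016).

\bibitem{Har} D. K. Harrison, \emph{A Grothendieck ring of higher degree
forms}, J. Algebra 35 (1975).

\bibitem{JKPW} D. Jeong, I.-K. Kim, J. Park, J. Won, \emph{Sasaki--Einstein
metrics on connected sums of $S^3\times S^4$}, arXiv:2608.29695.

\bibitem{Kol} J. Koll\'ar, \emph{Einstein metrics on connected sums of
$S^2\times S^3$}, J. Differential Geom. 75 (2007).

\bibitem{Li} C. Li, \emph{K-semistability is equivariant volume minimization},
Duke Math. J. 166 (2017).

\bibitem{LS} C. Li, S. Sun, \emph{Conical K\"ahler--Einstein metrics
revisited}, Comm. Math. Phys. 331 (2014).

\bibitem{LT} C. Li, G. Tian, \emph{Orbifold regularity of weak
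K\"ahler--Einstein metrics}, Contemp. Math. 735 (2019).

\bibitem{LTW} C. Li, G. Tian, F. Wang, \emph{The uniform version of
Yau--Tian--Donaldson conjecture for singular Fano varieties}, Peking Math. J.
5 (2022).

\bibitem{LXZ} Y. Liu, C. Xu, Z. Zhuang, \emph{Finite generation for valuations
computing stability thresholds and applications to K-stability}, Ann. of Math.
196 (2022).

\bibitem{MM} S. Mori, S. Mukai, \emph{Classification of Fano $3$-folds with
$B_2\geq2$}, Manuscripta Math. 36 (1981); erratum, ibid. 110 (2003).

\bibitem{MT} V. Mu\~noz, A. Tralle, \emph{Simply connected K-contact and
Sasakian manifolds of dimension $7$}, Math. Z. 281 (2015).

\bibitem{Tie} A. Tievsky, \emph{Analogues of K\"ahler geometry on Sasakian
manifolds}, Ph.D. thesis, MIT, 2008.

\bibitem{Wil} P. M. H. Wilson, \emph{Sectional curvatures of K\"ahler moduli},
Math. Ann. 330 (2004).

\end{thebibliography}
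\end{document}
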